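\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Hu}{\mathcal H^1}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[Maximal dissipation in dynamic fracture]{Existence of maximal dissipation solutions to a sharp--interface model of dynamic fracture with unconstrained cracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the model of dynamic antiplane fracture given by the wave equation, Griffith's energy balance, and Larsen's maximal dissipation principle, where cracks are only required to have finite length. We prove that a smooth rectilinear crack which runs according to Griffith's criterion, at a speed below an absolute constant, is maximal among all such cracks. This yields solutions with a running crack for an infinite--dimensional class of data. Finally, we show that maximality fails near the wave speed, where the crack can emit a side branch without slowing down.
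\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the sharp--interface model of dynamic brittle fracture proposed by Larsen in~\cite{Lar}, in which the crack is an unknown set of finite length subject to no other restriction. We show that this model has solutions with a running crack, and that it excludes straight cracks which run too fast.

In the quasi--static theory of Francfort and Marigo~\cite{FM}, the crack is compared at each time with every larger crack, by minimizing the sum of elastic and surface energy. Inertia destroys this minimum problem. What remains is the energy balance of Griffith and Mott~\cite{Mott}, which a crack at rest always satisfies. For this reason, in~\cite{Lar} the antiplane displacement $u$ and the increasing family of cracks $K_t$ are subject to three conditions:
\begin{itemize}
\item[$(S_1)$] $\ddot u-\Delta u=0$ outside $K_t$, and the faces of $K_t$ are traction free;
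\item[$(S_2)$] the sum of kinetic energy, elastic energy, and crack length is constant in the absence of loads;
\item[$(S_3)$] on no interval $[0,T']$ is there a pair with the same data and a larger crack which satisfies $(S_1)$ and $(S_2)$.
\end{itemize}
Condition $(S_3)$ is the maximal dissipation principle. It is meant to force the crack to move and, when this is energetically possible, to branch.

The difficulty of $(S_1)$--$(S_3)$ has led to two kinds of simplification. The first replaces the crack by a phase field~\cite{BLR,LOS}. In this direction, Caponi~\cite{Cap} substituted a crack--dependent dissipation for the viscosity of~\cite{LOS}, so that a sharp--interface limit could have a moving crack. The second restricts the cracks. Condition $(S_1)$ can be solved for arbitrary prescribed cracks~\cite{DL}, but the existence results of Dal Maso, Larsen, and Toader~\cite{DLT1,DLT2} for the coupled problem (see also~\cite{Cia}) concern a single regular curve with a priori bounds. They use an approximate form of maximal dissipation, among competitors of the same kind. The classical solutions of Kostrov~\cite{Kos} and Eshelby~\cite{Esh1} select the motion of a tip along a given line. To the best of our knowledge, it was not known whether the unconstrained problem $(S_1)$--$(S_3)$ has any solution in which the crack moves.

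We prove that there are absolute constants $0<c_0<c_1<1$ with the following property, the wave speed being~$1$. Consider a smooth rectilinear running crack which satisfies $(S_1)$ and $(S_2)$.
\begin{itemize}
\item If its speed stays below $c_0$, then it satisfies $(S_3)$. The competitors may kink, branch, have infinitely many components, or detach fragments, and they need only satisfy an energy inequality.
\item If its speed exceeds $c_1$ at some time, then it violates $(S_3)$.
\end{itemize}
The first statement gives an existence theorem for $(S_1)$--$(S_3)$. The second shows that the model itself imposes on straight cracks a limiting speed below the wave speed.

The first statement is delicate because a running tip is exactly critical. In statics, an extra crack of length $\ell$ releases at most the energy $\ell$ from a critical tip field. This follows from the theorem of Bonnet and David~\cite{BD} on the Mumford--Shah functional, and the bound is attained. So, unlike in the analysis of weak singularities in~\cite{CGP}, the static problem leaves no margin. We obtain one from causality. By solving a backward wave equation, we build a divergence--free field in space--time which shows that a competitor feels the singularity of a tip with speed $c$ reduced by the factor $1-c/2$. The margin is of order $c\ell$, while the errors due to inertia, including those produced by fragments, are of order $c^2\ell$.

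Energetic arguments for the splitting of a fast tip into slower ones go back to Eshelby~\cite{Esh2} and are developed in~\cite{AB}. A limiting speed is derived from a different maximum principle in~\cite{Sle}. These mechanisms slow the main crack down, which a competitor in $(S_3)$ cannot do. Our competitor is instead a side branch that grows from a face of the crack, behind the tip.

The results are limited to the antiplane case and to a rectilinear reference crack, and the constants $c_0,c_1$ are not explicit. Existence for general data, and in particular beyond the branching speed, remains open.

In Section~\ref{sec2} we formulate the model and state the main result, Theorem~\ref{thm:main}. Section~\ref{sec3} contains the static inequalities and the construction of the divergence--free field. In Section~\ref{sec4} we estimate the inertial terms and prove Theorem~\ref{thm:main}. Section~\ref{sec5} treats fast cracks.

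\section{Notation and formulation of the model}\label{sec2}

We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the scalar product and the norm of $L^2=L^2(\R^2)$, and $\norm{\cdot}_p$ for the norm of $L^p$. The letter $C$ denotes absolute constants. We refer to~\cite{AFP} for the space $GSBV$, the jump set $J_u$, and the approximate gradient $\nabla u$. For a Borel set $K$ of locally finite length we define, as in~\cite{DL},
\[
V(K):=\{u\in GSBV(\R^2)\cap L^2:\ \nabla u\in L^2,\ \Hu(J_u\setminus K)=0\}.
\]
This space is $H^1(\R^2\setminus K)$ when $K$ is closed.

Let $\Gamma:=(-\infty,0]\times\{0\}$ and $\Omega:=\R^2\setminus\Gamma$. We fix a smooth radial function $\zeta$ equal to $1$ on $B_1$ and supported in $B_2$. In polar coordinates, with $|\theta|<\pi$, and for $0\le c<1$, we set
\begin{gather*}
S:=\kappa\, r^{1/2}\sin\frac\theta2,\qquad \kappa:=\frac2{\sqrt\pi},\qquad \gamma_c:=\frac1{\sqrt{1-c^2}},\qquad \delta_c:=\sqrt{\frac{1+c}{1-c}},\\
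S_c(x):=S(\gamma_cx_1,x_2),\qquad U_c(t,x):=S_c(x-cte_1),\qquad \Delta_c:=(1-c^2)\partial_1^2+\partial_2^2 .
\end{gather*}
The function $U_c$ is the field of a steady crack with speed $c$. Explicitly,
\begin{equation}\label{eq:Uc}
\delta_c^{-1/2}U_c=\kappa\operatorname{sgn}(x_2)\bigg(\frac{\sqrt{(ct-x_1)^2+(1-c^2)x_2^2}+ct-x_1}{2(1+c)}\bigg)^{1/2},
\end{equation}
so that $U_c=\delta_c^{1/2}S$ on the cone $|x|=t$.

For $g\in H^1(\Omega)$ and $f\in L^2$ we regard $\Delta g$ and $\partial_1f$ as the elements $\varphi\mapsto-(\nabla g,\nabla\varphi)$ and $\varphi\mapsto-(f,\partial_1\varphi)$ of $H^1(\Omega)'$, and similarly for $\Delta_cg$. Thus all equations in $\Omega$ include the Neumann condition on $\Gamma$. Since $\Gamma$ is horizontal, $\partial_1$ is skew--symmetric on $H^1(\Omega)$.

\begin{definition}\label{def:ev}
An \emph{evolution} on $[0,T]$ with data $(u^0,u^1)\in H^1(\Omega)\times L^2$ is a pair $(u,K)$ with the following properties. The Borel sets $K_t$ increase with $t$, $K_0=\Gamma$, and $\Hu(K_T\setminus\Gamma)<\infty$. The function $u\in W^{1,\infty}(0,T;L^2)$ satisfies $u(t)\in V(K_t)$, $u(0)=u^0$, and $\dot u(0)=u^1$, and $\dot u$, $\nabla u$ are weakly continuous in $L^2$. Finally,
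\begin{equation}\label{eq:wave}
\int_0^T\big[(\nabla u,\nabla\psi)-(\dot u,\dot\psi)\big]\de t=0
\end{equation}
for all $\psi\in H^1_0(0,T;L^2)$ with $\nabla\psi\in L^2(0,T;L^2)$ and $\psi(t)\in V(K_t)$ for a.e.\ $t$.

Let $\F(u;t):=\frac12\norm{\dot u(t)}^2+\frac12\norm{\nabla u(t)}^2$. The evolution is \emph{balanced} if
\[
\F(u;t)+\Hu(K_t\setminus\Gamma)=\F(u;0)\quad\text{for every }t\in[0,T].
\]
A balanced evolution is a \emph{maximal dissipation solution} if, for every $T'\le T$, each balanced evolution $(u^*,K^*)$ on $[0,T']$ with the same data and with $K^*_t\supseteq K_t$ for all $t$ satisfies $\Hu(K^*_t\setminus K_t)=0$ for all $t$.
\end{definition}

The weak formulation~\eqref{eq:wave} is that of~\cite{DL,DT}. To describe smooth solutions we need the structure of the tip singularity.

\begin{lemma}\label{lem:ell}
Let $c\colon[0,T]\to[0,1)$ be smooth, and let $g\in C^\infty([0,T];H^1(\Omega))$ satisfy $\Delta_cg\in C^\infty([0,T];L^2)$. Then $g=k\zeta S_c+g^R$, with $k$ smooth and $g^R\in C^\infty([0,T];H^2(\Omega))$. At each time,
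\[
|\partial_t^nk|+\norm{\partial_t^n\nabla g^R}_{H^1(\Omega)}\le M_n\sum_{j\le n}\big(\norm{\partial_t^j\nabla g}+\norm{\partial_t^j(\Delta_cg)}\big),
\]
where $M_n$ depends only on $n$, on $\max c$, and on bounds for the derivatives of $c$.
\end{lemma}

\begin{proof}
At a fixed time, after a dilation in $x_1$, this is the classical decomposition in a slit domain~\cite{Gri}. The norm $\norm g$ is absent because the local estimates can be applied to $g$ minus its local means. The map $(k,g^R)\mapsto(1-\Delta_c)(k\zeta S_c+g^R)$ is therefore an isomorphism from $\R\times\{g^R\in H^2(\Omega):\partial_2g^R=0\text{ on }\Gamma\}$ onto $L^2$. It depends smoothly on $c$, which gives the regularity in time. The estimate follows by induction, applying the case $n=0$ to $(\partial_t^nk)\zeta S_c+\partial_t^ng^R$.
\end{proof}

We call an evolution $(\bar u,\Gamma_t)$ \emph{regular} if $\Gamma_t=\Gamma+s(t)e_1$, where $s$ is smooth and $c:=\dot s$ takes values in $(0,1)$, and if
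\[
v(t,y):=\bar u(t,y+s(t)e_1)\quad\text{belongs to }C^\infty([0,T];H^1(\Omega)).
\]
In the moving coordinates $(t,y)$, the time derivative at fixed $x$ is $D:=\partial_t-c\,\partial_1$. The wave equation reads $D^2v=\Delta v$, that is, $\Delta_cv=\partial_t^2v-2c\,\partial_1\partial_tv-\dot c\,\partial_1v$. Lemma~\ref{lem:ell} gives
\begin{equation}\label{eq:dec}
v=k(t)\zeta S_c+v^R,\qquad v^R\in C^\infty([0,T];H^2(\Omega)).
\end{equation}

\begin{remark}\label{rem:flux}
The classical energy formula~\cite{Fre,NS,CLT} states that $\frac{\mathrm d}{\mathrm dt}\F(\bar u;t)=-k^2c$. We recall its proof, since in Section~\ref{sec5} we use it with two tips. Away from the tips the crack is locally independent of time, so the local energy identity holds. We test it with a function vanishing in a disc of radius $\varepsilon$ which moves with each tip. Suppose that near a tip, in suitable axes, $(\dot u,\nabla u)$ is $k(-c\,\partial_1S_c,\nabla S_c)$ plus a remainder bounded in $L^8$, locally uniformly in time. The remainder then contributes $O(\varepsilon^{1/4})$. The substitution $X_1=\gamma_cx_1$ turns the flux of the main term into $k^2c$ times the static $J$--integral of $S$, which is $\pi\kappa^2/4=1$. So each tip absorbs energy at the rate $k^2c$.
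\end{remark}

A regular evolution is thus balanced exactly when $|k|\equiv1$, which is Griffith's criterion. In this case we call it a \emph{regular Griffith evolution}. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ with this property. Let $(\bar u,\Gamma_t)$ be a regular Griffith evolution on $[0,T]$ with $\dot s\le c_0$. Let $(u,K)$ be any evolution with the same data such that
\begin{equation}\label{eq:ineq}
K_t\supseteq\Gamma_t\quad\text{and}\quad\F(u;t)+\Hu(K_t\setminus\Gamma)\le\F(u;0)\qquad\text{for every }t\in[0,T].
\end{equation}
Then $u=\bar u$ and $\Hu(K_t\setminus\Gamma_t)=0$ for every $t$. In particular, $(\bar u,\Gamma_t)$ is a maximal dissipation solution.
\end{theorem}

To deduce an existence result, we consider compactly supported data $(u^0,u^1)$ which agree with $(U_c(0),\dot U_c(0))$ near the origin, for some $c\in(0,c_0)$. We assume that they are smooth in $\Omega$, and that near each point of $\Gamma\setminus\{0\}$ their even reflections from either side are smooth. For $|\sigma|<t$, in polar coordinates centered at $\sigma e_1$, let
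\[
k_0(t,\sigma):=\frac1{\pi\kappa}\int_{-\pi}^{\pi}\Big[\partial_r(\sqrt r\,u^0)+\sqrt r\,u^1\Big]_{r=t}\sin\frac\theta2\de\theta .
\]

\begin{corollary}\label{cor:ex}
For such data the problem
\begin{equation}\label{eq:ode}
\dot s=\frac{k_0(t,s)^4-1}{k_0(t,s)^4+1},\qquad s(t)=ct\ \text{ for small }t,
\end{equation}
has a unique solution. On every interval $[0,T]$ on which $0<\dot s\le c_0$, there is a maximal dissipation solution with data $(u^0,u^1)$ and crack $\Gamma+s(t)e_1$.
\end{corollary}

\begin{remark}
Equation~\eqref{eq:ode} is the equation of motion of Kostrov and Eshelby. The circles $|x-s(t)e_1|=t$ are disjoint, so $k_0(t,s(t))$ can be prescribed by choosing $u^1$. Hence every smooth motion with $0<\dot s<c_0$ which is uniform near $t=0$ occurs in Corollary~\ref{cor:ex}, for any $T$.
\end{remark}

\begin{remark}\label{rem:open}
One may prefer to admit only cracks that actually open, that is, to require that $K_t\setminus\Gamma$ be generated by the jump sets of $u$. This reduces the class of competitors. Since $k\ne0$, Theorem~\ref{thm:main} and Corollary~\ref{cor:ex} hold with that convention too.
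\end{remark}

We end this section with the standard estimate for a prescribed smooth motion.

\begin{lemma}\label{lem:hyp}
Let $c\colon[0,T]\to(-1,1)$ be smooth, and let $f\in C^\infty([0,T];L^2)$ vanish near $T$. Then there is $\psi\in C^\infty([0,T];H^1(\Omega))$, vanishing near $T$, with $D^2\psi-\Delta\psi=f$ and
\begin{equation}\label{eq:hyp}
\norm{\partial_t^{n+1}\psi(t)}+\norm{\partial_t^n\nabla\psi(t)}\le M_n\sum_{j\le n}\int_t^T\norm{\partial_t^jf}\de t' .
\end{equation}
The same constants $M_n$ work for the speed $c(\cdot/\lambda)$ on $[0,\lambda T]$, for all $\lambda\ge1$.
\end{lemma}

\begin{proof}
We apply the Galerkin method, with a fixed basis of $H^1(\Omega)$, to $\partial_t^2\psi-2c\,\partial_1\partial_t\psi-\dot c\,\partial_1\psi-\Delta_c\psi=f$. We differentiate $n$ times and test with $\partial_t^{n+1}\psi$. The term $2c\,\partial_1\partial_t^{n+1}\psi$ drops out by skew--symmetry. The terms $(c^2)^{(j)}(\partial_1\partial_t^{n-j}\psi,\partial_1\partial_t^{n+1}\psi)$ with $j\ge1$ are integrated by parts in time. All other terms are bounded by the energies of order at most $n$. Induction and Gronwall's lemma give~\eqref{eq:hyp}. Under the dilation of $(t,y)$ by $\lambda$, the $j$--th term on the right of~\eqref{eq:hyp} acquires the factor $\lambda^{j-n}\le1$.
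\end{proof}

\section{The calibration}\label{sec3}

We begin with two static lemmas. In both, $w\in GSBV(\R^2)\cap L^2$ satisfies $\nabla w\in L^2$ and $\Hu(J_w\setminus\Gamma)\le\ell<\infty$. Statements like the first are known (see, e.g.,~\cite{CFI}). We include a proof because we also need the $L^2$ bound.

\begin{lemma}\label{lem:rep}
There is $\tilde w\in H^1(\Omega)$ such that, for an absolute constant $C_0$,
\begin{equation}\label{eq:rep}
\norm{\tilde w}\le C_0\norm w,\qquad\norm{\nabla\tilde w}\le C_0\norm{\nabla w},\qquad|\{\tilde w\ne w\}|\le C_0\ell^2 .
\end{equation}
\end{lemma}

\begin{proof}
The map $(r,\theta)\mapsto(r,\theta/2)$ sends $\Omega$ onto a half--plane, and its differential is bounded with bounded inverse. After an even reflection we may therefore replace $\Gamma$ by the empty set.

By Rellich's theorem and Fatou's lemma, the conclusion is stable under convergence of $w$ and $\nabla w$ in $L^2$ and of $\ell$. By truncation, cut--off, and the density theorem of~\cite{CT}, we may then assume that $w$ is smooth outside finitely many segments of total length at most $\ell$.

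The ball construction~\cite[Chapter~4]{SS} provides, for $\tau\in[0,1]$, finite families $\mathcal B(\tau)$ of disjoint closed discs which cover these segments, have total radius at most $e^\tau\ell$, and satisfy
\[
\int_0^1\sum_{B\in\mathcal B(\tau)}r_B\int_{\partial B}F\de\Hu\de\tau\le\int_{\R^2}F\de x\qquad\text{for every }F\ge0 .
\]
We choose $\tau$ such that the sum is at most $3\int F$ both for $F=w^2$ and for $F=|\nabla w|^2$. In each $B\in\mathcal B(\tau)$ we replace $w$ by the harmonic extension $\tilde w$ of its trace. We conclude because $\int_B\tilde w^2\le r_B\int_{\partial B}w^2$ and $\int_B|\nabla\tilde w|^2\le r_B\int_{\partial B}|\nabla w|^2$.
\end{proof}

For any $\tilde w$ satisfying~\eqref{eq:rep} we define
\begin{equation}\label{eq:GY}
\G:=-\int_{\R^2}\nabla S\cdot\nabla(w-\tilde w)\de x,\qquad Y:=\tfrac12\norm{\nabla w}^2+\ell .
\end{equation}
The quantity $\G$ is the work of the critical stress $\nabla S$ on the opening of the extra crack. By~\eqref{eq:rep} we have $|\G|\le C\ell^{1/2}\norm{\nabla w}$.

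\begin{lemma}\label{lem:stat}
We have $\G\le Y$. Moreover, if $\ell>0$, then $\G\le\frac12Y+C\ell^{-2}\norm w^2$.
\end{lemma}

\begin{proof}
In our normalization, the theorem of Bonnet and David~\cite{BD} (see also~\cite{DDF}) reads as follows. If $L$ is closed, $U\in H^1_{loc}(\R^2\setminus L)$, and $(U,L)$ coincides with $(S,\Gamma)$ outside a closed disc $B$, then
\[
\frac12\int_B|\nabla S|^2\de x+\Hu(\Gamma\cap B)\le\frac12\int_B|\nabla U|^2\de x+\Hu(L\cap B).
\]
This extends to locally bounded $U\in SBV_{loc}$, with $J_U$ in place of $L$. Indeed, one approximates $U$ on a larger disc by~\cite{CT} and joins the approximations to $S$ across a thin annulus. We take $U=S+\zeta_Rw$, with $\zeta_R:=\zeta(\cdot/R)$, after truncating $w$. Removing the truncation, we get
\[
-\int\nabla S\cdot\nabla(\zeta_Rw)\de x\le\tfrac12\norm{\nabla(\zeta_Rw)}^2+\ell .
\]
Since $\int\nabla S\cdot\nabla(\zeta_R\tilde w)\de x=0$, the first inequality follows as $R\to\infty$.

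For the second one we may assume $\ell=1$, by scaling. If it fails, there are $w_n$ with $\G_n>\frac12Y_n+n\norm{w_n}^2$. Since $\G_n\le C\norm{\nabla w_n}$, the gradients are bounded in $L^2$, and $w_n,\tilde w_n\to0$ in $L^2$. By Ambrosio's compactness theorem~\cite{AFP}, $\nabla(w_n-\tilde w_n)\rightharpoonup0$ in $L^2$. These gradients vanish outside sets of measure at most $C_0$, and $\nabla S\in L^2_{loc}$ tends to zero at infinity. Hence $\G_n\to0$, which contradicts $\G_n>\frac12$.
\end{proof}

We now construct the divergence--free field. For $f\in L^2$, let $\norm f_*$ be the sum of the $B^{1/2}_{2,\infty}(\R^2)$ norms of the even extensions of $f$ from the upper and the lower half--plane. We shall use three facts:
\begin{gather}
\norm f_*\le C\norm f_{H^1(\Omega)},\qquad\norm f_{L^2(\omega)}\le C|\omega|^{1/4}\norm f_*\ \text{ for measurable }\omega,\label{eq:B1}\\
\norm f_*\le C\quad\text{if }\ |f|+r|\nabla f|\le\min\{r^{-1/2},r^{-3/2}\}\text{ in }\Omega.\label{eq:B2}
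\end{gather}
The second inequality in~\eqref{eq:B1} is the embedding into weak $L^4$. For~\eqref{eq:B2}, cutting $f$ at radius $h\le1$ splits it into a part of size $h^{1/2}$ in $L^2$ and a part of size $h^{-1/2}$ in $H^1(\Omega)$.

Let $(\bar u,\Gamma_t)$ be a regular Griffith evolution on $[0,T]$ such that
\begin{equation}\label{eq:mu}
k\equiv1,\qquad\mu\le\dot s\le2\mu\le\tfrac12,
\end{equation}
and fix $T_1\in(0,T)$. The model is invariant under the scaling
\begin{equation}\label{eq:scal}
u\mapsto\lambda^{1/2}u(t/\lambda,x/\lambda),\qquad K_t\mapsto\lambda K_{t/\lambda},
\end{equation}
which multiplies energies and lengths by $\lambda$. In the next lemma $v$, $c$, and $D$ refer to the rescaled evolution.

\begin{lemma}\label{lem:cal}
There is $\ell_0>0$, depending on $\bar u$, such that for all large $\lambda$ there exists $\phi\in C^\infty([0,\lambda T_1];H^1(\Omega))$, with $\sup_t\norm\phi=O(\lambda^{1/2})$, for which
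\[
p:=Dv+(D-1)\phi,\qquad q:=\nabla v-\nabla\phi
\]
satisfy at every time
\begin{gather}
(\partial_tp-p,\varphi)+c\,(p,\partial_1\varphi)=(q,\nabla\varphi)\quad\text{for every }\varphi\in H^1(\Omega),\label{eq:div}\\
\norm p_*+\norm{\partial_tp}_*\le C\mu,\label{eq:p}\\
\big\lVert q-\big(1-\tfrac c2\big)\nabla S\big\rVert_{L^2(\omega)}\le C\mu\big(\mu+\min\{1,\ell\}^{1/2}\big)\ell^{1/2}\quad\text{if }|\omega|\le C_0\ell^2,\ \ell\le\ell_0\lambda.\label{eq:q}
\end{gather}
\end{lemma}

\begin{proof}
We shall solve
\begin{equation}\label{eq:dual}
\mathcal L\phi:=(D-1)^2\phi-\Delta\phi=(1-2D)Dv .
\end{equation}
Since $D^2v=\Delta v$, this gives $(D-1)p=\Delta(\phi-v)$, which is~\eqref{eq:div}. Notice that
\[
\mathcal L=1+2c\,\partial_1-\Delta_c+\mathcal M,\qquad\mathcal M:=\partial_t^2-2c\,\partial_1\partial_t-\dot c\,\partial_1-2\partial_t .
\]
We say that a function is \emph{small} in a norm if it and each of its time derivatives are $O(\lambda^{-1/2})$ in that norm, uniformly on $[0,\lambda T]$. The implied constants may depend on $\bar u$. All derivatives of $c$ are $O(\lambda^{-1})$.

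\emph{Step 1: the singular part.} With $X:=(\gamma_cy_1,y_2)$ and $\zeta_\lambda:=\zeta(\cdot/\lambda)$, let
\[
W:=-c\,\partial_1S_c=\frac{c\gamma_c}{2|X|}S_c,\qquad E:=e^{\gamma_c(cX_1-|X|)},\qquad\phi^s:=\zeta_\lambda(1-E)W .
\]
Conjugation by $e^{c\gamma_cX_1}$ transforms $1+2c\,\partial_1-\Delta_c$ into $\gamma_c^2-\Delta_X$, which annihilates $e^{-\gamma_c|X|}S(X)/|X|$. Since also $\Delta_cW=0$ away from the tip, we have there
\[
(1+2c\,\partial_1-\Delta_c)[(1-E)W]=(1+2c\,\partial_1)W,
\]
and $\partial_2[(1-E)W]=0$ on $\Gamma$. Both $W$ and $\nabla[(1-E)W]$ are $O(r^{-1/2})$ at the tip, so the identity holds weakly across it. Therefore
\[
(1+2c\,\partial_1-\Delta_c)\phi^s=(1+2c\,\partial_1)(\zeta_\lambda W)+R,
\]
where $R=O(\lambda^{-3/2})$ is supported in $\{\lambda\le r\le2\lambda\}$, and hence is small in $L^2$. The norms $\norm{\zeta_\lambda W}$ and $\norm{\phi^s}_{H^1(\Omega)}$ are $O(\lambda^{1/2})$, and so are those of the derivatives of these functions with respect to $c$. Thus $\zeta_\lambda\partial_tW$ and $\mathcal M\phi^s$ are small in $L^2$, and $\partial_t\phi^s$ is small in $H^1(\Omega)$.

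\emph{Step 2: the regular part.} By~\eqref{eq:dec} we have $Dv=\zeta_\lambda W+m$, where $m=\lambda^{-1/2}m_1(t/\lambda,y/\lambda)$ and $m_1\in C^\infty([0,T];H^1(\Omega))$ does not depend on $\lambda$. So $\norm m=O(\lambda^{1/2})$, $\nabla m$ is small in $L^2$, and $\partial_tm$ is small in $H^1(\Omega)$.

Let $\xi\in H^1(\Omega)$ solve $(1-\Delta_c)\xi=\Delta_cm$. The Lax--Milgram lemma, applied to this equation and to its time derivatives, shows that $\xi$ is small in $H^1(\Omega)$. Moreover $\Delta_c(m+\xi)=\xi$. It follows that
\begin{align*}
f&:=(1-2D)Dv-\mathcal L(\phi^s+m+\xi)\\
&\phantom{:}=-2\zeta_\lambda\partial_tW-2Dm-R-\mathcal M\phi^s-(2c\,\partial_1+\mathcal M)(m+\xi)
\end{align*}
is small in $L^2$.

Let $\eta$ be a smooth function equal to $1$ on $[0,T_1]$ and to $0$ near $T$. Let $\psi$ be given by Lemma~\ref{lem:hyp} with right--hand side $e^{-t}\eta(t/\lambda)f$, and put $\chi:=e^t\psi$. Then $\mathcal L\chi=\eta(t/\lambda)f$. By~\eqref{eq:hyp} and $\norm{\psi(t)}\le\int_t^{\lambda T}\norm{\partial_t\psi}$, the function $\chi$ is small in $H^1(\Omega)$. The equation then shows that $\Delta_c\chi$ is small in $L^2$.

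We set $g:=m+\xi+\chi$ and $\phi:=\phi^s+g$. Then~\eqref{eq:dual} holds on $[0,\lambda T_1]$, and $\norm\phi=O(\lambda^{1/2})$. Both $\nabla g$ and $\Delta_cg$ are small in $L^2$. By Lemma~\ref{lem:ell}, \eqref{eq:B1}, and~\eqref{eq:B2}, $\nabla g$ is small in $\norm\cdot_*$.

\emph{Step 3: the estimates.} We have
\[
p=\big[\zeta_\lambda EW-c\,\partial_1\phi^s\big]+\partial_t\phi^s-\xi-\chi+\partial_tg-c\,\partial_1g .
\]
By~\eqref{eq:B2}, the bracket is at most $C\mu$ in $\norm\cdot_*$, and its time derivative is $O(\lambda^{-1})$. The other terms are small in $\norm\cdot_*$. This proves~\eqref{eq:p} for large $\lambda$.

Near the tip, $(1-E)/|X|=\gamma_c(1-cX_1/|X|)+O(|X|)$, and this expansion can be differentiated. For $r\ge1$ we have $|\nabla\phi^s|\le C\mu r^{-1/2}$. Hence
\[
\big|\nabla\phi^s-\tfrac c2\nabla S\big|+|\nabla S_c-\nabla S|\le C\mu^2r^{-1/2}+C\mu\min\{1,r^{-1/2}\}.
\]
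The $L^2(\omega)$ norm of this function is bounded by the right--hand side of~\eqref{eq:q}. By~\eqref{eq:dec} and scaling, $\norm{\nabla v-\nabla S_c}_8=O(\lambda^{-1/4})$. Therefore
\[
\norm{\nabla v-\nabla S_c}_{L^2(\omega)}+\norm{\nabla g}_{L^2(\omega)}\le M\big((\ell/\lambda)^{1/4}+\lambda^{-1/2}\big)\ell^{1/2},
\]
with $M$ depending on $\bar u$. This is at most $\mu^2\ell^{1/2}$ if $\ell_0$ is small and $\lambda$ is large.
\end{proof}

\section{Proof of the main result}\label{sec4}

Identity~\eqref{eq:div} says that $e^{-t}(p,q)$ is divergence free in space--time. It can be tested with $\tilde w$, but not with $w$. On a fragment, $w-\tilde w$ is not controlled by $\nabla w$, and $\tilde w$ has no time derivative. The next lemma overcomes this difficulty.

In this section, functions of $y$ are regarded as functions of $x=y+s(t)e_1$. The symbol $\partial_tp$ still denotes the derivative at fixed $y$.

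\begin{lemma}\label{lem:tr}
Let $0<c=\dot s\le2\mu\le1$ on $[0,T]$, and let $p\in C^1([0,T];L^2)$ satisfy $\norm p_*+\norm{\partial_tp}_*\le A$ in the moving coordinates. Let $w\in W^{1,\infty}(0,T;L^2)$, with $w(0)=0$ and $\nabla w\in L^\infty(0,T;L^2)$. Let $\tilde w(t)\in H^1(\R^2\setminus\Gamma_t)$ and $\ell(t)$ be measurable in $t$ and satisfy~\eqref{eq:rep}. Then
\[
I(p):=\int_0^Te^{-t}\big[(p,\dot w)+(\partial_tp-p,\tilde w)+c\,(p,\partial_1\tilde w)\big]\de t
\]
satisfies
\[
|I(p)|\le CA\Big(\int_0^Te^{-t}\ell\de t\Big)^{\frac12}\Big(\int_0^Te^{-t}\big(\norm{\dot w}^2+\mu^2\norm{\nabla w}^2\big)\de t\Big)^{\frac12}+CAe^{-T}\sup_t\norm w .
\]
\end{lemma}

\begin{proof}
Since $w(0)=0$, an integration by parts gives
\begin{equation}\label{eq:hardy}
\int_0^Te^{-t}\norm w^2\de t\le4\int_0^Te^{-t}\norm{\dot w}^2\de t .
\end{equation}
We treat the two half--planes separately and reflect evenly. So we may assume that $\tilde w(t)\in H^1(\R^2)$ and that $\norm\cdot_*$ is the norm of $B^{1/2}_{2,\infty}(\R^2)$. We put $z:=w-\tilde w$ and extend $w,\tilde w,\ell$ by zero for $t<0$.

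Take a Littlewood--Paley decomposition $p=p_0+\sum_hp_h$, where $h$ runs over $\{2^{-j}\mu:j\ge0\}$. Here $p_h$ has frequencies comparable to $1/h$, and $p_0$ has frequencies at most $C/\mu$. By Bernstein's inequalities, $\norm{(D-1)p_0}_*\le CA$, and
\begin{equation}\label{eq:bern}
\norm f+h\norm f_\infty\le CAh^{1/2}\qquad\text{for }f=p_h,\ \partial_tp_h,\ h\,\partial_1p_h .
\end{equation}
In particular $I(p)=I(p_0)+\sum_hI(p_h)$. For each piece $f$ of the decomposition, integration by parts gives
\[
I(f)=e^{-T}(f(T),w(T))-\int_0^Te^{-t}((D-1)f,z)\de t .
\]
By~\eqref{eq:B1} and~\eqref{eq:rep} we have $|((D-1)p_0,z)|\le CA\ell^{1/2}\norm w$. With~\eqref{eq:hardy}, this settles $I(p_0)$.

Now fix $h$. Let $\tau:=h/\mu\le1$, which is comparable to the time the tip needs to advance by $h$. The average
\[
z_\tau(t):=\int_0^\infty e^{-\sigma}z(t-\tau\sigma)\de\sigma,
\]
taken at fixed $x$, satisfies $\tau\dot z_\tau=z-z_\tau$. We write $z=z_\tau+(z-z_\tau)$ and integrate the first part by parts in time. This yields
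\begin{equation}\label{eq:Ih}
I(p_h)=e^{-T}\big(p_h(T),w(T)-z_\tau(T)\big)-\frac1\tau\int_0^Te^{-t}(f_h,z-z_\tau)\de t,
\end{equation}
where $f_h:=\tau(D-1)p_h-p_h$ again satisfies~\eqref{eq:bern}. The boundary terms sum to at most $CAe^{-T}\sup_t\norm w$.

For $t'<t$ let $L:=\ell(t)+\ell(t')$ and $N:=\norm{w(t)-w(t')}+h\norm{\nabla w(t)}+h\norm{\nabla w(t')}$. We claim that
\begin{equation}\label{eq:claim}
|(f_h(t),z(t)-z(t'))|\le CA\min\{h^{1/2},Lh^{-1/2}\}N .
\end{equation}
The bound with $h^{1/2}$ follows from~\eqref{eq:bern} and from $|(f_h,\tilde w)|\le Ch\norm{f_h}\norm{\nabla\tilde w}$, which holds by frequency localization. It remains to consider $L\le h$. The function $g:=\tilde w(t)-\tilde w(t')$ equals $w(t)-w(t')$ outside a set $\omega$ of measure at most $CL^2$. By the inequalities of H\"older and Ladyzhenskaya,
\[
\norm g\le\norm{w(t)-w(t')}+CL^{1/2}\norm g^{1/2}\norm{\nabla g}^{1/2},
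\]
so $\norm g\le CN$. Since $z(t)-z(t')$ vanishes outside $\omega$, its $L^1$ norm is at most $CLN$. The $L^\infty$ bound in~\eqref{eq:bern} now gives~\eqref{eq:claim}.

Define
\[
F:=e^{-t/2}\big(\norm{\dot w}+\mu\norm{\nabla w}\big),\qquad G_h:=e^{-t/2}\min\{h^{1/2},\ell h^{-1/2}\}
\]
on $(0,T)$, and extend them by zero. We use~\eqref{eq:claim} with $t'=t-\tau\sigma$, and the fact that $e^{-t}$ decreases. The last term of~\eqref{eq:Ih} is then at most
\[
CA\int_0^\infty e^{-\sigma}\int_\R\big[G_h(t)+G_h(t-\tau\sigma)\big]\Big[F(t)+F(t-\tau\sigma)+\int_0^\sigma F(t-\tau\sigma')\de\sigma'\Big]\de t\de\sigma .
\]
After translating $t$ in the part with $G_h(t-\tau\sigma)$, this is at most $CA\int_\R G_hF^*\de t$, where $F^*$ is the Hardy--Littlewood maximal function of $F$. Since $\sum_hG_h\le Ce^{-t/2}\ell^{1/2}$, the maximal inequality in $L^2(\R)$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
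Changing signs if necessary, we assume $k\equiv1$. Let $w:=u-\bar u$ and $\ell(t):=\Hu(K_t\setminus\Gamma_t)$. Subtracting the energy balance of $\bar u$ from~\eqref{eq:ineq}, we get
\begin{equation}\label{eq:rel}
\F(u;t)+\ell(t)\le\F(\bar u;t).
\end{equation}
It is therefore enough to prove that $w=0$.

Let $t_0$ be the largest time such that $w=0$ on $[0,t_0]$, and suppose that $t_0<T$. By weak continuity $\dot w(t_0)=0$. By~\eqref{eq:rel} and lower semicontinuity, $\ell(t)\to0$ as $t\to t_0^+$. After a translation we may assume $t_0=0$, and after reducing $T$ we may assume~\eqref{eq:mu} with $\mu\le c_0$. The number $\ell_0$ of Lemma~\ref{lem:cal} remains valid if $T_1$ is reduced. So we can choose $T_1>0$ with $\ell\le\ell_0$ on $[0,T_1]$.

We rescale both evolutions by~\eqref{eq:scal}, keeping the same notation. All time integrals below are over $(0,\lambda T_1)$, and $\varepsilon_\lambda$ denotes quantities of order $O(\lambda^{3/2}e^{-\lambda T_1})$.

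For each $t$ we take $\tilde w(t)$ from Lemma~\ref{lem:rep}, applied with $\Gamma_t$ in place of $\Gamma$. In the moving coordinates, conditions~\eqref{eq:rep} define a Borel subset of $[0,\lambda T_1]\times H^1(\Omega)$. By the measurable selection theorem, $\tilde w$ can be chosen measurable in $t$. Let $\G(t)$ and $Y(t)$ be given by~\eqref{eq:GY}, with $S$ centered at the tip. Expanding~\eqref{eq:rel}, we find
\begin{equation}\label{eq:exp}
\tfrac12\norm{\dot w}^2+Y+(Dv,\dot w)+(\nabla v,\nabla w)\le0 .
\end{equation}

Let $\phi,p,q$ be as in Lemma~\ref{lem:cal}. Since $K_t\supseteq\Gamma_t$, the function $e^{-t}\phi$, cut off near the endpoints in time, is admissible in~\eqref{eq:wave} for both $u$ and $\bar u$. As $\dot w(0)=0$, we obtain
\[
\int e^{-t}\big[((D-1)\phi,\dot w)-(\nabla\phi,\nabla w)\big]\de t=\varepsilon_\lambda .
\]
We multiply~\eqref{eq:exp} by $e^{-t}$, integrate, and add this identity. The linear terms become $(p,\dot w)+(q,\nabla w)$. Using~\eqref{eq:div} with $\varphi=\tilde w$, we arrive at
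\[
\int e^{-t}\Big[\tfrac12\norm{\dot w}^2+Y+\big(q,\nabla(w-\tilde w)\big)\Big]\de t+I(p)\le\varepsilon_\lambda .
\]
By~\eqref{eq:rep}, \eqref{eq:q}, and $\ell^{1/2}\norm{\nabla w}\le Y$,
\[
\big(q,\nabla(w-\tilde w)\big)\ge-\big(1-\tfrac c2\big)\G-C\mu\big(\mu+\min\{1,\ell\}^{1/2}\big)Y .
\]
By~\eqref{eq:p}, Lemma~\ref{lem:tr}, and Young's inequality,
\[
|I(p)|\le\int e^{-t}\Big[\tfrac14\norm{\dot w}^2+C\mu^2Y\Big]\de t+\varepsilon_\lambda .
\]
Moreover $Y-(1-\frac c2)\G\ge\frac12(Y-\G)+\frac\mu2Y$, because $Y-\G\ge0$ by Lemma~\ref{lem:stat}. Hence, for an absolute constant $C_1$,
\begin{equation}\label{eq:key}
\int e^{-t}\Big[\tfrac14\norm{\dot w}^2+\tfrac12(Y-\G)+\tfrac\mu2Y\Big]\de t\le C_1\mu\int e^{-t}\big(\mu+\min\{1,\ell\}^{1/2}\big)Y\de t+\varepsilon_\lambda .
\end{equation}

At times when $\ell>(8C_1)^{-2}$, the second inequality of Lemma~\ref{lem:stat} gives $Y\le2(Y-\G)+C\norm w^2$. Thus, at all times,
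\[
C_1\min\{1,\ell\}^{1/2}Y\le\tfrac18Y+C(Y-\G)+C\norm w^2 .
\]
We insert this in~\eqref{eq:key} and use~\eqref{eq:hardy}. If $c_0$, and hence $\mu$, is below an absolute constant, the integral on the right is absorbed, and
\[
\int e^{-t}\Big[\tfrac18\norm{\dot w}^2+\tfrac\mu4Y\Big]\de t\le\varepsilon_\lambda .
\]
In the original variables this says that $\int_0^{T_1}e^{\lambda(T_1-t)}\norm{\dot w}^2\de t=O(\lambda^{-1/2})$ as $\lambda\to\infty$. So $w=0$ on $[0,T_1]$, which contradicts the choice of $t_0$.

Applying the result on each interval $[0,T']$, we conclude that $(\bar u,\Gamma_t)$ is a maximal dissipation solution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
We first derive Kostrov's formula: every regular evolution with the given data satisfies
\begin{equation}\label{eq:kos}
k(t)\,\delta_{\dot s(t)}^{1/2}=k_0(t,s(t)).
\end{equation}
Fix $t>0$. In polar coordinates centered at $s(t)e_1$, let $\Psi(t',r):=\sqrt r\int_{-\pi}^\pi\bar u(t',r,\theta)\sin\frac\theta2\de\theta$. For $r>s(t)-s(t')$ the circle meets the crack at $\theta=\pm\pi$, where $\partial_\theta\bar u$ and $\cos\frac\theta2$ vanish. Hence $\partial_{t'}^2\Psi=\partial_r^2\Psi$, and $(\partial_{t'}+\partial_r)\Psi$ is constant on the line $r=t-t'$. Its value at $t'=0$ is $\pi\kappa k_0(t,s(t))$.

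We compute its limit as $r\to0$. By~\eqref{eq:dec} and the trace inequality for $v^R$, we may replace $\bar u$ by $k(t)U_a$, where $a:=\dot s(t)$ and the origin of space--time is moved to $(t,s(t)e_1)$. For $U_a$, the quantity $(\partial_{t'}+\partial_r)\Psi$ is continuous on $\{r>a|t'|\}$, depends only on $t'+r$, and is homogeneous of degree zero. So it can be evaluated on $r=t'$, where $U_a=\delta_a^{1/2}S$. The value is $\pi\kappa\delta_a^{1/2}$, which proves~\eqref{eq:kos}.

For a short time there is a regular evolution $v_1$ with $s=ct$ and $k=1$. It equals $U_c$ near the origin, and for $|x|>t$ it equals the solution with the fixed crack $\Gamma$. These two functions agree on the overlap by finite speed of propagation, and the second is smooth up to the faces by reflection. By~\eqref{eq:kos}, $s=ct$ solves~\eqref{eq:ode} for small $t$. This solution extends uniquely, since $k_0$ is smooth and $|\dot s|\le1$.

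Let $0<\dot s\le c_0$ on $[0,T]$, and let $\eta(t)$ be a cut--off equal to $1$ near $0$ and supported where $v_1$ is defined. Lemma~\ref{lem:hyp}, with time reversed, gives $v_2$ vanishing near $t=0$ with $(D^2-\Delta)v_2=-\ddot\eta v_1-2\dot\eta Dv_1$. Then $\eta v_1+v_2$ defines a regular evolution with tip $s(t)$. By~\eqref{eq:ode} and~\eqref{eq:kos} it has $|k|\equiv1$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{The case of fast cracks}\label{sec5}

We now show that a bound on the speed is necessary in Theorem~\ref{thm:main}. For $a,b\in(0,1)$ we consider the branched cracks
\[
K_t^{a,b}:=(\Gamma+ate_1)\cup(\{0\}\times[0,bt]).
\]

\begin{theorem}\label{thm:fast}
There is an absolute constant $c_1<1$ such that every regular Griffith evolution $(\bar u,\Gamma_t)$ with $c:=\dot s(0)>c_1$ has the following properties on a short time interval.
\begin{itemize}
\item[(i)] There is an evolution $(u,K^{a,b})$ with the same data and with $K^{a,b}_t\supseteq\Gamma_t$, for which $\F(u;t)+\Hu(K_t^{a,b}\setminus\Gamma)$ is continuous and strictly decreasing.
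\item[(ii)] If $\bar u=U_c$ near the origin of space--time, there is a balanced evolution $(u,K^{c,b})$ with the same data, whose side branch is open and has speed $b$ comparable to $\sqrt{1-c}$.
\end{itemize}
Consequently, every regular maximal dissipation solution satisfies $\dot s\le c_1$ at all times.
\end{theorem}

The competitors come from self--similar solutions, which we obtain from an elliptic problem on the hyperbolic plane. In this section $\partial_t$ is the derivative at fixed $x$.

\begin{lemma}\label{lem:ss}
There are constants $a_0<1$, $b_0>0$, and $C_2$ with the following property. For $a\in[a_0,1)$, $b\in(0,b_0]$, and $c\in(0,1)$, the wave equation with cracks $K_t^{a,b}$ has a solution $U$ of locally finite energy, homogeneous of degree $\frac12$ in $(t,x)$, and equal to $U_c$ for $|x|\ge t$. Its factors at the main and the side tip, in the sense of Remark~\ref{rem:flux}, are $\delta_c^{1/2}k_1$ and $\delta_c^{1/2}k_2$. The numbers $k_j=k_j(a,b)$ are continuous in $b$, and
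\begin{equation}\label{eq:k12}
|k_1-\delta_a^{-1/2}|\le C_2b^2,\qquad b/C_2\le k_2^2\le C_2b .
\end{equation}
\end{lemma}

\begin{proof}
We parametrize the cone $\{|x|<t\}$ by $\tau:=\sqrt{t^2-|x|^2}$ and $z:=x/(t+\tau)$, a point of the unit disc $\mathbb D\subset\mathbb C$. With $\rho:=4(1-|z|^2)^{-2}$, the wave operator is $\partial_\tau^2+\frac2\tau\partial_\tau-\frac1{\tau^2\rho}\Delta_z$. So $\tau^{1/2}\varphi(z)$ solves the wave equation if and only if
\[
-\Delta\varphi+\tfrac34\rho\varphi=0 .
\]
The crack becomes $\Sigma:=(-1,\alpha]\cup[0,i\beta]$, where $a=2\alpha/(1+\alpha^2)$ and $b=2\beta/(1+\beta^2)$, and the Neumann condition is preserved.

Lorentz transformations act as isometries of the metric $\rho\,|\mathrm dz|^2$. Hence $U_a=\tau^{1/2}\kappa\sqrt{\sinh d}\,\sin\frac\theta2$ in geodesic polar coordinates $(d,\theta)$ about $\alpha$. Near either tip, an $H^1$ solution $\varphi$ is $k\kappa\sqrt{\sinh d}\,\sin\frac\theta2$ plus an $H^2$ function, and this $k$ is the factor of Remark~\ref{rem:flux}.

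Write $\delta_a^{-1/2}U_a=\tau^{1/2}\Phi_a$. By~\eqref{eq:Uc}, as $a\to1$ the functions $\Phi_a$ converge in $C^2$ on a fixed upper half--disc around $0$, and $\partial_1\Phi_a(0)\to-\kappa/\sqrt2$ there. Let $H$ be the Hilbert space of functions on $\mathbb D\setminus\Sigma$ with scalar product $\int\nabla\psi\cdot\nabla\varphi+\frac34\rho\psi\varphi$. Let $[\varphi]$ be the right trace minus the left trace on the branch. By the trace and Poincar\'e inequalities and scaling,
\begin{equation}\label{eq:tr}
\int_{[0,i\beta]}|[\varphi]|\de\Hu\le Cb\norm\varphi_H .
\end{equation}
So there is a unique $\psi\in H$ with $(\psi,\varphi)_H=\int_{[0,i\beta]}\partial_1\Phi_a[\varphi]\de\Hu$ for all $\varphi\in H$, and $\norm\psi_H\le Cb$. The function $\Phi_a+\psi$ solves the Neumann problem in $\mathbb D\setminus\Sigma$. We let $k_1,k_2$ be its factors, and set
\[
U:=\delta_c^{1/2}\tau^{1/2}(\Phi_a+\psi)\ \text{ for }|x|<t,\qquad U:=U_c\ \text{ for }|x|\ge t .
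\]

A change of variables gives $\int_{B_t}|\nabla_{t,x}(\tau^{1/2}\psi)|^2\de x\le Ct\norm\psi_H^2$, so the energy is locally finite. Elliptic estimates on hyperbolic unit discs show that $\psi$ is bounded. By~\eqref{eq:Uc}, $w:=U-U_c$ therefore tends to zero locally uniformly at the cone. To verify the equation across the cone, we multiply a bounded test function by $\eta(\tau/\varepsilon)$, where $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. The additional term contains $\varepsilon^{-1}\eta'\partial_\tau w=\varepsilon^{-1}\eta'w/(2\tau)$, and is integrated over a set of measure $O(\varepsilon^2)$. It tends to zero, so $U$ is a weak solution.

To estimate $k_1$, let $f$ be supported in the hyperbolic unit disc about $\alpha$, with $\int\rho f^2=1$. Let $G$ solve $-\Delta G+\frac34\rho G=\rho f$ with Neumann condition on $(-1,\alpha]$ only. Then $|\nabla G|\le C$ near $0$, and $(\psi,G)_H=0$ because $[G]=0$. Green's formula and~\eqref{eq:tr} give
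\[
\Big|\int\rho f\psi\Big|=\Big|\int_{[0,i\beta]}\partial_1G\,[\psi]\de\Hu\Big|\le Cb^2 .
\]
Thus $\psi$ is $O(b^2)$ in $L^2$ on that hyperbolic disc. By local regularity its factor at $\alpha$ is $O(b^2)$, uniformly in $a$.

To estimate $k_2$, let $(a,b)\to(1,0)$. The functions $\beta^{-1}\psi(\beta\,\cdot)$ have bounded Dirichlet integrals, and their Laplacians tend to zero in $L^2_{loc}$. Up to constants, each limit point is harmonic in the upper half--plane minus $[0,i]$ and has finite Dirichlet integral. Its derivative $\partial_2$ vanishes on the real axis, and its derivative $\partial_1$ equals $\kappa/\sqrt2$ on the slit. So the limit is $\frac\kappa{\sqrt2}\operatorname{Re}\big(z-\sqrt{z^2+1}\big)$, which has a nonzero factor at $i$. By local regularity the factors converge, so $k_2^2/b$ has a positive limit. This proves~\eqref{eq:k12}.

Continuity in $b$ follows by transporting the problem to a fixed domain, with diffeomorphisms supported near $i\beta$ which are translations in a neighborhood of that point.
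\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
We start with~(ii). Take $a=c$, and let $u:=U$ for $|x|<t$ and $u:=\bar u$ elsewhere. By Remark~\ref{rem:flux}, this evolution is balanced if
\[
c\,(\delta_ck_1^2-1)+b\,(\delta_ck_2^2-1)=0 .
\]
Let $b_-:=1/(2C_2\delta_c)$ and $b_+:=2C_2/\delta_c$. By~\eqref{eq:k12}, the first term is $O(\delta_c^{-3/2})$ on $[b_-,b_+]$. The second is at most $-b_-/2$ at $b_-$, and at least $b_+$ at $b_+$. Since $\delta_c\to\infty$ as $c\to1$, there is a zero in $[b_-,b_+]$ when $c$ is close to $1$. The jump of $u$ is analytic along the side branch and $k_2\ne0$, so the branch is open almost everywhere.

We turn to~(i). We fix $a\in(c,1)$ and $b=b_0$, so that $K_t^{a,b}\supseteq\Gamma_t$ for small $t$. By~\eqref{eq:dec}, the data are $(U_c(0),\dot U_c(0))+(g^0,g^1)$, with $g^0\in H^2$ and $g^1\in H^1$ on bounded parts of $\Omega$.

For $\nu>1$ we solve the wave equation with data $(g^0,g^1)$, freezing the crack to $K^{a,b}_{\nu^n}$ on $[\nu^n,\nu^{n+1})$ for $n\in\mathbb Z$. The solution $g_\nu$ is the limit in energy of those for which the crack is $\Gamma$ up to time $\nu^{-N}$. Its energy in $B_R$ at time $t$ is at most that of the data in $B_{R+t}$. The solution operator is linear and commutes with the dilation by $\nu$. So the same bound applies to $(g_\nu(\nu\,\cdot)-g_\nu)/(\nu-1)$.

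Letting $\nu\to1$ along a subsequence, we obtain a weak solution $g$ with cracks $K_t^{a,b}$. With $Z:=t\partial_t+x\cdot\nabla$, the function $Zg$ has no jumps outside the crack, and
\[
\int_{B_t}\big(|\nabla_{t,x}g|^2+|\nabla_{t,x}Zg|^2\big)\de x\le C\int_{B_{2t}}\big(|\nabla g^0|^2+|g^1|^2+|x|^2|\nabla^2g^0|^2+|x|^2|\nabla g^1|^2\big)\de x=o(t).
\]
The wave equation can be written as
\[
t^2\Delta g-(x\cdot\nabla)^2g=(t\partial_t-x\cdot\nabla)Zg-t\partial_tg .
\]
At a fixed time this equation is elliptic in $B_t$, and in the variable $z$ its principal part is a multiple of the Laplacian. The Neumann condition is preserved, since $x$ is tangent to the crack. After rescaling to $t=1$, the right--hand side and $\nabla g$ are $o(1)$ in $L^2$. Hence $g$ has the usual decomposition at both tips, with factors $o(1)$ as $t\to0$. Since $t\dot g=Zg-x\cdot\nabla g$, Remark~\ref{rem:flux} applies to $u:=U+g$.

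The function $u$ has the given data, and equals $\bar u$ for $|x|>t$ by finite speed of propagation. Its energy in $B_t$ is $O(t)$. By~\eqref{eq:k12},
\[
\frac{\mathrm d}{\mathrm dt}\big[\F(u;t)+(a+b_0)t\big]\le-\delta_cb_0^2/C_2+2+o(1).
\]
This is negative for small $t$ if $c$ is close to $1$, which proves~(i).

Finally, suppose that $\dot s(t_0)>c_1$. By continuity we may assume $t_0<T$. We follow $\bar u$ up to $t_0$ and apply~(i) from there. The energy surplus is continuous and increasing, and we add to the crack increasing subsets of a purely unrectifiable set having exactly that length. The spaces $V(K_t)$ do not change, because jump sets are rectifiable. We obtain a balanced evolution with a larger crack, so $(\bar u,\Gamma_t)$ is not a maximal dissipation solution.
\end{proof}

\begin{remark}
The last step spends the surplus on a set that does not open, as Definition~\ref{def:ev} allows. Statements~(i) and~(ii) use no such device. In particular, by~(ii), the steady crack with $c>c_1$ violates maximal dissipation also under the convention of Remark~\ref{rem:open}.
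\end{remark}

\end{document}
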